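\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Deformations of $K$-equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of C.-L.~Wang predicts that $K$-equivalent projective manifolds have canonically isomorphic local moduli. We prove it, in every dimension, when the $K$-equivalence and its inverse are resolved in codimension two by a single blow-up. No contraction and no positivity of the canonical class are required. For arbitrary $K$-equivalences we prove the conjecture to first order and show that the obstruction spaces have the same dimension. We do not settle the general case in higher order.
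\end{abstract}

\tableofcontents

\section{Introduction}

Let $\phi:X\dashrightarrow X'$ be a birational map of complex projective manifolds. It is a \emph{$K$-equivalence} if the two canonical divisors agree on a common resolution. Flops are examples, and so are all birational maps between smooth minimal models. By Kontsevich's motivic integration, $X$ and $X'$ have the same Hodge numbers.

One of the conjectures of C.-L.~Wang \cite[\S6]{wang} asks for more: the local moduli spaces of $X$ and $X'$ should be canonically isomorphic. There is an evident candidate for the isomorphism. The two varieties share an open set $U$ whose complements have codimension at least two, and an infinitesimal deformation of either variety is determined by its restriction to $U$. The question is whether a deformation of $U$ that extends to $X$ also extends to $X'$.

Koll\'ar and Mori treated threefold flops in \cite{km92}, and Huybrechts treated hyperk\"ahler manifolds in \cite{huy}. The usual approach in higher dimension is to factor $\phi$ into flops, which is possible for minimal models \cite{kaw}, and to carry each flopping contraction along the deformation by means of vanishing theorems; compare \cite{dfh}. A general $K$-equivalence does not come with such contractions, and the canonical class can have either sign on the exceptional locus.

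In this paper we study the obstruction to the extension directly. We call $\phi$ \emph{elementary} if, over the generic point of each codimension two component of its indeterminacy locus, it is resolved by blowing up that component. The components may be singular and may meet one another, and nothing is assumed in codimension three or more. The simple $K$-equivalences of \cite{kan,rz}, which are resolved everywhere by one smooth blow-up on each side, are very special cases.

Our main result, Theorem \ref{main}, is that every deformation of $X$ passes to $X'$ if $\phi$ is elementary. In particular, Wang's conjecture holds if $\phi$ and $\phi^{-1}$ are elementary. The proof rests on Proposition \ref{mult}, an inequality between multiplicities which allows us to deal with the components one at a time. In \S\ref{example} we give an example to which the theorem applies and which is not a flop over any base.

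For an arbitrary $K$-equivalence we obtain less. Theorem \ref{first} proves the conjecture to first order. Theorem \ref{twisted} shows that the groups $H^b(X,\Omega^a_X\otimes K_X^m)$, among them the obstruction space $H^2(X,T_X)$, have the same dimensions for $X$ and $X'$. We do not prove the conjecture beyond first order for non-elementary maps.

\subsection{Notation and preliminaries}

The following notation is used throughout.

\smallskip
-- $\phi:X\dashrightarrow X'$: a $K$-equivalence of connected complex projective manifolds of dimension $n$. Thus every divisorial valuation has the same discrepancy over $X$ and over $X'$.

-- $Z\subseteq X$, $Z'\subseteq X'$: the indeterminacy loci of $\phi$ and $\phi^{-1}$. They have codimension at least two. Where $\phi$ is defined its Jacobian is a unit, so $\phi$ identifies $X\setminus Z$ with $X'\setminus Z'$. We call this open set $U$.

-- $p:W\to X$, $q:W\to X'$: a common projective resolution, isomorphic over $U$, such that $K_{W/X}=K_{W/X'}=\sum a_jE_j$ has simple normal crossing support.

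-- $A$: a local Artin $\C$-algebra with residue field $\C$. A \emph{deformation} of a smooth variety or complex manifold $M$ over $A$ is a sheaf of flat $A$-algebras on $M$, with an identification of its reduction with $\OO_M$. The deformations form a groupoid $\Def_M(A)$.

-- $\PP(\mathcal V)$: the bundle of lines in a vector bundle $\mathcal V$.

\smallskip
We shall use the following standard fact. A divisorial valuation of discrepancy one over a smooth variety has a center of codimension two, and is the exceptional divisor of the blow-up of the generic point of that center. It follows from \cite[Lemmas 2.29 and 2.45]{km98}.

\subsection{Review of local cohomology}\label{local}

Let $M$ be a smooth variety, $S\subseteq M$ a closed subset of codimension at least two, $j$ the inclusion of its complement, and $\mathcal V$ a vector bundle on $M$. We need three properties of the sheaf $\HH^2_S(\mathcal V)=R^1j_*j^*\mathcal V$; see \cite{lc}.

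\smallskip
(a) The support of a section is a union of codimension two components of $S$. A section supported on a closed subset $Y\subseteq S$ is a section of $\HH^2_Y(\mathcal V)$.

(b) If $S$ is smooth of codimension two, with normal bundle $N$, then the filtration by pole order is exhaustive and has graded pieces
\begin{equation}\label{graded}
\mathcal V|_S\otimes\det N\otimes\Sym^mN,\qquad m\geq0.
\end{equation}

(c) In the situation of (b), choose analytic coordinates with $S=\{x=y=0\}$. Sections of the analytic sheaf $R^1j_*j^*\mathcal V$ are Laurent series $\sum_{a,b\geq1}c_{ab}\,x^{-a}y^{-b}$ whose coefficients are holomorphic on $S$, and algebraic sections give finite sums. Hence the algebraic sheaf injects into the analytic one. If $S$ is connected, an analytic section that vanishes near one point of $S$ is zero.

\section{Extending deformations}

We first express the problem in terms of local cohomology and solve it to first order. We then study the exceptional locus of an elementary $K$-equivalence and prove Proposition \ref{sections}, which is the main step toward Theorem \ref{main}.

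\subsection{The obstruction}

In this subsection $M$ is a smooth variety or a complex manifold, and $S\subseteq M$ is a closed algebraic or analytic subset of codimension at least two. Let $\mathcal U$ be a deformation of $M\setminus S$ over $A$.

By Hartogs' theorem and induction on the length of $A$, an extension of $\mathcal U$ to $M$ must have structure sheaf $j_*\OO_{\mathcal U}$. So the restriction functor is fully faithful, and the existence of an extension is a local question on $M$. In particular, we may regard $\Def_X(A)$ and $\Def_{X'}(A)$ as full subgroupoids of $\Def_U(A)$.

\begin{lm}\label{obs}
Let $I\subseteq A$ be a proper ideal of length one, and suppose that the reduction of $\mathcal U$ modulo $I$ extends to $M$. Fix an isomorphism $I\simeq\C$. Then there is a section
\[
o\in H^0(M,\HH^2_S(T_M))
\]
such that $\mathcal U$ extends over an open set if and only if $o$ vanishes on that set.
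\end{lm}

\begin{proof}
On a small affine or Stein open set $V$ the given extension is trivial, so it lifts to $A$. The lift is unique up to isomorphism, since $H^1(V,T_M)=0$. Its restriction to $V\setminus S$ differs from $\mathcal U$ by a class in $H^1(V\setminus S,T_M)$, and this class is zero exactly when $\mathcal U$ extends to $V$. These classes define $o$.
\end{proof}

By induction on the length of $A$ and \S\ref{local}(c), we obtain:

\begin{cor}\label{onepoint}
Let $S$ be a connected submanifold of codimension two. If $\mathcal U$ extends near one point of $S$, then it extends to $M$.
\end{cor}

The next lemma is classical; see \cite{kod63,hor,wahl}.

\begin{lm}\label{blow}
Let $\beta:\widetilde M\to M$ be the blow-up of a closed submanifold $S$ with normal bundle $N$.

{\rm (i)} If $\mathcal U$ extends to $\widetilde M$, then it extends to $M$.

{\rm (ii)} If $H^1(S,N)=0$, then the converse holds.
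\end{lm}

\begin{proof}
(i) Since $\beta_*\OO=\OO$ and $R^1\beta_*\OO=0$, the direct image of a deformation of $\widetilde M$ is a deformation of $M$.

(ii) The successive obstructions to lifting $S$ to a deformation of $M$ lie in $H^1(S,N)$. So a lift exists, and we blow it up.
\end{proof}

\subsection{First order deformations}

\begin{tm}\label{first}
For every $K$-equivalence, $H^1(X,T_X)$ and $H^1(X',T_{X'})$ are the same subspace of $H^1(U,T_U)$.
\end{tm}

\begin{proof}
Both restriction maps are injective, because $Z$ and $Z'$ have codimension at least two.

Write $T_X=\Omega^{n-1}_X\otimes K_X^{-1}$, and likewise for $X'$. By $K$-equivalence, the identity of $K_U$ extends to an isomorphism $p^*K_X\simeq q^*K_{X'}$. The Grothendieck dual of $\Omega^1_{X'}\to Rq_*\Omega^1_W$ is a trace map $Rq_*\Omega_W^{n-1}\to\Omega^{n-1}_{X'}$, which is the identity over $U$. The pull-back of forms and the trace give maps
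\[
H^1(X,T_X)\longrightarrow H^1(W,\Omega^{n-1}_W\otimes q^*K_{X'}^{-1})\longrightarrow H^1(X',T_{X'})
\]
that commute with restriction to $U$. This proves one inclusion. The other follows by symmetry.
\end{proof}

\begin{rmk}
Sections of $\Omega_W^{n-1}\otimes p^*K_X^{-1}$ are vector fields with poles along $K_{W/X}$. They are not closed under the Lie bracket, so this argument does not give the higher orders.
\end{rmk}

\subsection{Elementary $K$-equivalences}

\begin{defi}
The $K$-equivalence $\phi$ is \emph{elementary} if, for every component $S$ of $Z$ of codimension two, the induced map $\mathrm{Bl}_SX\dashrightarrow X'$ is defined at all points lying over the generic point of $S$.
\end{defi}

From here to the end of \S\ref{mainsec} we assume that $\phi$ is elementary.

Let $Y$ be a codimension two component of $Z'$. The divisor obtained by blowing up $Y$ has discrepancy one over $X'$, hence over $X$. Its center on $X$ lies in $Z$, so it is also obtained by blowing up a codimension two component $S$ of $Z$.

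Remove from $X$ the other components of $Z$ and a suitable proper closed subset of $S$, and blow up what is left of $S$. We obtain a smooth variety $B$ and morphisms
\[
\pi:B\longrightarrow X,\qquad g=\phi\circ\pi:B\longrightarrow X'.
\]
The exceptional divisor $E\subseteq B$ is a $\PP^1$-bundle over a smooth open subset of $S$. The set $g(E)$ is dense in $Y$, and the Jacobian divisor of $g$ is $E$.

The letter $\ell$ denotes a fiber of $\pi|_E$. \emph{No fiber $\ell$ is contracted by $g$.} Indeed, the fibers all have the same degree against an ample class of $X'$. If this degree were zero, then $\phi$ would be defined at the general point of $S$.

\begin{lm}\label{chart}
Let $w\in E$. There are analytic coordinates $(x,v,t)$ at $w$ and $(x,y,t)$ at $g(w)$, with $t\in\C^{n-2}$, in which $E=\{x=0\}$ and
\[
g(x,v,t)=(x,xv,t).
\]
\end{lm}

\begin{proof}
The Jacobian determinant has a simple zero at every point of $E$, so $dg$ has rank $n-1$ there. Hence $g|_E$ has rank at least $n-2$ everywhere. Since $\dim Y=n-2$, this rank is constant. The image of the germ $(E,w)$ is therefore a smooth germ $\{x=y=0\}$.

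The pull-backs of $x$ and $y$ vanish on $E$. As $dg$ has rank $n-1$, one of them, say $x$, is a local equation for $E$. Write $y=xv$. The Jacobian of $g$ is $x$ times the Jacobian of $(x,v,t)$, so the latter is a unit.
\end{proof}

Thus, near $w$, the map $g$ is a chart of the blow-up of a smooth analytic branch of $Y$.

\subsection{An inequality between multiplicities}

Fix a projective embedding of $X$. Let $\mathfrak a\subseteq\OO_{X'}$ be the base ideal of the linear system without fixed part that defines $\phi^{-1}$. Its zero set is $Z'$. For a codimension two component $Y$ of $Z'$, let $d(Y)\geq1$ be the order of $\mathfrak a$ at the generic point of $Y$.

\begin{pr}\label{mult}
Let $z\in g(E)$. Then $Y$ is smooth at $z$, and every other codimension two component $Y_1$ of $Z'$ through $z$ satisfies
\[
d(Y_1)<d(Y).
\]
\end{pr}

\begin{proof}
Write $z=g(w)$, and let $Y_0$ be the smooth branch of $Y$ given by Lemma \ref{chart}. Let $B'$ be the blow-up along $Y_0$ of a small neighborhood of $z$. Denote by $E'$ its exceptional divisor and by $F\simeq\PP^1$ its fiber over $z$. The lemma identifies $(B,w)$ with the germ of $B'$ at a point $w'\in F$. Write
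\[
\mathfrak a\cdot\OO_{B'}=\OO_{B'}(-d(Y)E')\cdot\mathfrak b.
\]
The ideal $\mathfrak b$ has no divisorial zeros, and it is the base ideal of the map $B'\dashrightarrow X$. Near $w'$ this map is the morphism $\pi$, so $\mathfrak b$ is trivial at $w'$.

Restricting the generators of $\mathfrak b$ to $F$, we obtain a nonzero linear system of degree $d(Y)$ which defines $\pi|_F$ near $w'$. This map is not constant. Otherwise the germ of $F$ would lie in the fiber $\ell$ through $w$, and $g$ would contract $\ell$. Hence the base divisor of the system on $F$ has degree less than $d(Y)$.

Now take any analytic branch at $z$, other than $Y_0$, of a codimension two component $Y_1$ of $Z'$. We allow $Y_1=Y$. The strict transform of this branch meets $F$. By semicontinuity, $\mathfrak b$ has order at least $d(Y_1)$ at a point of intersection, so the base divisor has degree at least $d(Y_1)$.

This gives $d(Y_1)<d(Y)$. In particular $Y_1\neq Y$, so $Y_0$ is the only branch of $Y$ at $z$.
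\end{proof}

\subsection{Sections of the local cohomology sheaves}

Let $N$ be the normal bundle of the smooth locus of $Y$. Fix a fiber $\ell$ and put $f=g|_\ell$. By Proposition \ref{mult}, $f$ maps to this smooth locus.

\begin{lm}\label{degrees}
There is an integer $k\geq0$ such that $f^*T_Y$ is globally generated of degree $k+2$, and there is an exact sequence
\begin{equation}\label{normal}
0\longrightarrow\OO(-1)\longrightarrow f^*N\longrightarrow\OO(-1-k)\longrightarrow0.
\end{equation}
\end{lm}

\begin{proof}
We have $T_E|_\ell=\OO(2)\oplus\OO^{n-2}$. By Lemma \ref{chart}, $f^*T_Y$ is its quotient by a line subbundle $\OO(-k)$. Since $f$ is not constant, this subbundle maps nontrivially to $\OO^{n-2}$. Hence $k\geq0$, and the first assertion follows.

By the same lemma, $\OO(E)|_\ell=\OO(-1)$ is a subbundle of $f^*N$. Finally, $g^*K_{X'}=\pi^*K_X$ has degree zero on $\ell$, so $\deg f^*N=-k-2$.
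\end{proof}

\begin{pr}\label{sections}
{\rm (i)} $H^0(X',\HH^2_{Z'}(\OO_{X'}))=0$.

{\rm (ii)} Let $o$ be a nonzero global section of $\HH^2_{Z'}(T_{X'})$, and let $Y$ be a component of its support with $d(Y)$ minimal. Then $g$ maps a general fiber $\ell$ isomorphically onto a curve $C$ in the smooth locus of $Y$. This curve meets no other component of the support of $o$, and
\[
N|_C\simeq\OO(-1)^2,\qquad N_{C/Y}\simeq\OO^{n-3}.
\]
\end{pr}

\begin{proof}
Let $\mathcal V$ be $\OO_{X'}$ or $T_{X'}$, let $o$ be a nonzero section of $\HH^2_{Z'}(\mathcal V)$, and choose $Y$ as in (ii). Let $Y^\circ$ be the set of smooth points of $Y$ that lie on no other component of the support. By Proposition \ref{mult} and the minimality of $d(Y)$, we have $g(E)\subseteq Y^\circ$.

By \S\ref{local}(a) and (b), the leading term of $o$ is a nonzero section $\sigma$ of one of the bundles \eqref{graded}, regular on all of $Y^\circ$. Since $g(E)$ is dense in $Y$, for general $\ell$ we get a nonzero map
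\[
f^*\sigma:\OO(k+2)\longrightarrow f^*\mathcal V\otimes\Sym^mf^*N.
\]
By Lemma \ref{degrees}, the summands of $f^*N$ are negative, and those of $f^*T_Y$ have degrees between $0$ and $k+2$. For $\mathcal V=\OO_{X'}$ there is no such map. This proves (i).

For $\mathcal V=T_{X'}$ the same bounds force $m=0$, and they show that $\sigma$ takes values in $T_Y\otimes\det N$. Moreover,
\begin{equation}\label{split}
f^*T_Y\simeq\OO(k+2)\oplus\OO^{n-3},
\end{equation}
and $f^*\sigma$ is an isomorphism onto the first summand. So $\sigma$ defines a nonsingular line field on $Y$ near $C=f(\ell)$.

The map $df:\OO(2)\to f^*T_Y$ also lands in the first summand. Hence $C$ is an integral curve of this line field. It is therefore smooth, and $T_C\simeq\det N^{-1}|_C$.

Thus $C\simeq\PP^1$ and $N|_C$ has degree $-2$. Its summands are negative, because those of $f^*N$ are, so $N|_C\simeq\OO(-1)^2$. By \eqref{normal}, the bundle $f^*N\simeq\OO(-\deg f)^2$ contains $\OO(-1)$. It follows that $\deg f=1$. Now \eqref{split} shows that $N_{C/Y}$ is trivial.
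\end{proof}

\subsection{The deformations of $X$ extend to $X'$}\label{mainsec}

\begin{tm}\label{main}
Let $\phi:X\dashrightarrow X'$ be an elementary $K$-equivalence. Then, for every $A$,
\[
\Def_X(A)\subseteq\Def_{X'}(A)\qquad\text{in }\Def_U(A).
\]
If $\phi^{-1}$ is elementary as well, then equality holds. In that case $\phi$ induces a canonical isomorphism of deformation functors, and the Kuranishi spaces of $X$ and $X'$ are isomorphic.
\end{tm}

\begin{proof}
Let $\mathcal X$ be a deformation of $X$ over $A$, and let $\mathcal U$ be its restriction to $U$. By induction, we may assume that $\mathcal U$ extends to $X'$ modulo an ideal of length one. Suppose that the obstruction $o$ of Lemma \ref{obs} is not zero, and take $Y$, $\ell$ and $C$ as in Proposition \ref{sections}(ii). We shall extend $\mathcal U$ to an analytic neighborhood of $C$. By \S\ref{local}(c), this contradicts the fact that $Y$ lies in the support of $o$.

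\smallskip
\emph{A local flop.} The normal bundle $N_{C/Y}$ is trivial. By Kodaira's theorem \cite{kod62}, $C$ has a neighborhood $Y^-\simeq\PP^1\times\Delta$ in $Y$, where $\Delta$ is a polydisc. We may assume that $N$ restricts to $\OO(-1)^2$ on every $\PP^1\times\{t\}$. After shrinking $\Delta$, choose an analytic open set $M^-\subseteq X'$ with $M^-\cap Y=Y^-$ that meets no other component of the support of $o$. By Lemma \ref{obs}, $\mathcal U$ extends to a deformation $\mathcal U^-$ of $M^-\setminus Y^-$.

Let $\widetilde M$ be the blow-up of $M^-$ along $Y^-$. Its exceptional divisor is
\[
D\simeq\PP^1\times\PP^1\times\Delta,
\]
and $D$ has degree $-1$ on the lines of both rulings. The Fujiki--Nakano criterion \cite{fn} says that a smooth divisor which is a projective bundle, with normal bundle $\OO(-1)$ on the fibers, can be blown down smoothly along them. Applied to the other ruling of $D$, it exhibits $\widetilde M$ as the blow-up of a manifold $M^+$ along $Y^+\simeq\PP^1\times\Delta$. The normal bundle $N^+$ of $Y^+$ is again $\OO(-1)^2$ on each line. Hence
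\[
H^1(Y^+,N^+)=0,\qquad M^+\setminus Y^+=M^-\setminus Y^-.
\]

\emph{Comparison with $X$ at one point.} By Lemma \ref{chart}, $g$ lifts near $\ell$ to a local isomorphism from $B$ to $\widetilde M$ that takes $E$ to $D$. This lift is injective on $\ell$, so it embeds a neighborhood of $\ell$.

The image of $\ell$ is a section of $\PP^1\times\PP^1\to C$ on which $D$ has degree $-1$. It is therefore a fiber of $D\to Y^+$, and the same holds for the fibers of $E$ near $\ell$. Blowing down on both sides, we identify the germ of $X$ at $\pi(\ell)$ with the germ of $M^+$ at a point $y^+\in Y^+$. On $U$ this identification is $\phi$.

Near $y^+$, the deformations $\mathcal X$ and $\mathcal U^-$ agree outside a subset of codimension two. By the uniqueness of extensions they agree outside $Y^+$. So $\mathcal U^-$ extends near $y^+$.

\smallskip
\emph{Conclusion.} By Corollary \ref{onepoint}, $\mathcal U^-$ extends to $M^+$. By Lemma \ref{blow}(ii) it extends to $\widetilde M$, and by Lemma \ref{blow}(i) it extends to $M^-$. This is the desired contradiction, and the inclusion is proved.

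If $\phi^{-1}$ is elementary, the reverse inclusion follows by symmetry. Isomorphic deformation functors have isomorphic hulls. These hulls are the completed local rings of the Kuranishi spaces, and formally isomorphic analytic germs are isomorphic \cite{artin}.
\end{proof}

\begin{cor}
If $\phi$ is elementary and $X$ is unobstructed, then $\Def_X=\Def_{X'}$, with no assumption on $\phi^{-1}$.
\end{cor}

\begin{proof}
The inclusion of Theorem \ref{main} lifts to a homomorphism $R'\to R$ between the hulls. By Theorem \ref{first}, it is an isomorphism on cotangent spaces. Since $R$ is a power series ring, it is an isomorphism. By versality, every deformation of $X'$ comes from $X$.
\end{proof}

\subsection{An example: nine points in $\PP^3$}\label{example}

Let $V$ be the blow-up of $\PP^3$ at nine general points $p_1,\dots,p_9$, and put $\xi=-K_V/2$, so that $\xi^3=-1$. Flopping the eight lines $p_1p_j$ turns the projection from $p_1$ into a $\PP^1$-bundle $V_1\to S_1$. Here $S_1$ is the plane blown up at eight points.

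The Cremona transformation centered at $p_2,\dots,p_5$ flops the six lines joining these points and produces another blow-up of $\PP^3$ at nine points. Apply the previous construction to it, with the image of $p_6$ in place of $p_1$. We obtain a $\PP^1$-bundle $V_2\to S_2$ whose general fibers correspond to the twisted cubics through $p_2,\dots,p_6$.

For general points, all the curves that we have flopped are disjoint in $V$. So $V_1\dashrightarrow V_2$ is the simultaneous flop of finitely many disjoint $(-1,-1)$-curves, and $\xi$ has degree zero on each of them.

The class $\xi$ has degree one on the fibers of both bundles. Write $V_i=\PP(\mathcal N_i)$, with tautological subbundle $\OO(-\xi)$, and put
\[
X_i=\PP(\mathcal N_i\oplus\OO).
\]
The blow-up of $X_i$ along the section $S_i=\PP(\OO)$ is $\PP_{V_i}(\OO(-\xi)\oplus\OO)$. These two blow-ups differ by standard flops along the surfaces lying over the flopped curves. The exceptional divisors have degree zero on those curves, so we obtain a $K$-equivalence $X_1\dashrightarrow X_2$. Its indeterminacy locus consists of $S_1$ and the images of these surfaces, which meet $S_1$. This map and its inverse are elementary, so Theorem \ref{main} applies.

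The map is not a flop over any base. Suppose that $X_1$ and $X_2$ have compatible proper morphisms to an algebraic space, and call the first one $h$. Then $h$ contracts the images in $S_1$ of the general fibers of $V_2\to S_2$. These images are plane cubics through five of the eight points, and they have positive self-intersection. So $h$ contracts $S_1$ to a point.

Since $\xi^3<0$, there is a curve $\Gamma\subseteq V_1$ with $\xi\cdot\Gamma<0$. In the ruled surface $\PP(\OO(-\xi)\oplus\OO)$ over the normalization of $\Gamma$, the section that maps to $S_1$ has positive self-intersection. So $h$ contracts the image of this surface as well. In particular, it contracts a line in a fiber of $X_1\to S_1$, and $K_{X_1}$ has degree $-3$ on such a line.

\section{Complements and applications}

\subsection{Obstruction spaces}

In this subsection $\phi$ is an arbitrary $K$-equivalence. We adapt Kontsevich's argument for Hodge numbers to forms with coefficients.

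\begin{tm}\label{twisted}
Let $\mathcal E$ and $\mathcal E'$ be vector bundles on $X$ and $X'$ with $p^*\mathcal E\simeq q^*\mathcal E'$. Then
\[
h^b(X,\Omega^a_X\otimes\mathcal E)=h^b(X',\Omega^a_{X'}\otimes\mathcal E')\qquad\text{for all }a,b.
\]
In particular, $h^b(X,\Lambda^aT_X)=h^b(X',\Lambda^aT_{X'})$ for all $a,b$.
\end{tm}

\begin{proof}
For a morphism $r:M\to X$ from a projective manifold, put
\[
P(M)=\sum_{a,b}h^b(M,\Omega^a_M\otimes r^*\mathcal E)\,u^av^b.
\]
Passing to a $\PP^{c-1}$-bundle over $M$ multiplies $P$ by $1+uv+\dots+(uv)^{c-1}$. Blowing up a submanifold $S$ of codimension $c$ adds $(uv+\dots+(uv)^{c-1})P(S)$; see \cite{ryy}.

By \cite[Theorem 5.1]{bit}, the group $K_0(\mathrm{Var}/X)$ is generated by such classes $[M]$, subject only to $[\emptyset]=0$ and the relations
\[
[\mathrm{Bl}_SM]-[\PP(N_{S/M})]=[M]-[S].
\]
So $P$ extends to this group, and multiplication by the class $\LL$ of the affine line corresponds to multiplication by $uv$.

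The class of a variety of dimension $m$ is a combination of classes of projective manifolds of dimension at most $m$. Its image therefore has degree at most $m$ in $u$. Hence $P$ extends continuously to the dimensional completion of $K_0(\mathrm{Var}/X)[\LL^{-1}]$, with values in $\mathbb Z[v^{\pm1}]((u^{-1}))$.

In this completion the change of variables formula \cite{dl,loo} reads
\[
[X]=\sum_J\,[E_J^\circ]\,\prod_{j\in J}\frac{\LL-1}{\LL^{a_j+1}-1}.
\]
Here $E_J=\bigcap_{j\in J}E_j$, $E_\emptyset=W$ and $E_J^\circ=E_J\setminus\bigcup_{j\notin J}E_j$.

By inclusion and exclusion, $P(X)$ is determined by the integers $a_j$ and the polynomials $P(E_J)$. The latter depend only on $p^*\mathcal E$. The same computation over $X'$ therefore gives the same answer.

For the last assertion take $\mathcal E=K_X^{-1}$ and use $\Lambda^aT_X=\Omega_X^{n-a}\otimes K_X^{-1}$.
\end{proof}

\begin{cor}
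If $H^2(X,T_X)=0$, then every projective manifold $K$-equivalent to $X$ is unobstructed and has the same number of moduli as $X$.
\end{cor}

\subsection{Extension of sections}

Let $H'$ be an ample line bundle on $X'$, and let $H$ be the line bundle on $X$ that agrees with it on $U$. In general $H$ is not nef, and the groups $H^1(X,H^m)$ need not vanish.

\begin{tm}
Let $\phi$ be elementary. Let $\mathcal X$ be smooth and projective over $\C[[t]]$ with special fiber $X$, and let $\mathcal L$ be a line bundle on $\mathcal X$ that extends $H$. Then there are a smooth projective $\mathcal X'$ over $\C[[t]]$ with special fiber $X'$, an ample extension $\mathcal L'$ of $H'$, and an isomorphism of graded algebras
\[
\bigoplus_{m\geq0}H^0(\mathcal X,\mathcal L^m)\simeq\bigoplus_{m\geq0}H^0(\mathcal X',\mathcal L'^m).
\]
In particular, for $m\gg0$ every section of $H^m$ extends to $\mathcal X$.
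\end{tm}

\begin{proof}
Let $\mathcal X_k$ be the reduction of $\mathcal X$ modulo $t^{k+1}$, and let $\mathcal U_k$ be its restriction to $U$. By Theorem \ref{main}, the $\mathcal U_k$ extend to a compatible system $\mathcal X'_k$.

As in Lemma \ref{obs}, the successive obstructions to extending $\mathcal L|_{\mathcal U_k}$ to a line bundle on $\mathcal X'_k$ are global sections of $\HH^2_{Z'}(\OO_{X'})$. They vanish by Propos
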